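\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.2in]{geometry}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue,urlcolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\PP}{\mathbb{P}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\Ric}{\operatorname{Ric}}
\newcommand{\Aut}{\operatorname{Aut}}
\newcommand{\bary}{\operatorname{bar}}

\title[The length of coupled K\"ahler--Einstein metrics]{The minimal length of coupled\\
K\"ahler--Einstein metrics on toric Fano manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{32Q20 (primary); 14M25, 14J45, 52A40 (secondary)}
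\keywords{Coupled K\"ahler--Einstein metrics, toric Fano manifolds, projective bundles, barycenters}

\begin{document}

\begin{abstract}
A Fano manifold without a K\"ahler--Einstein metric may still carry a
coupled K\"ahler--Einstein $k$-tuple for some $k\ge2$. We show that the
least such $k$ is unbounded and takes every possible value. For each
$k\ge2$ we give an explicit toric Fano manifold of Picard number three
that carries a coupled $k$-tuple, but no shorter tuple for any
decomposition of its first Chern class. We also give a toric Fano manifold
of Picard number three with reductive automorphism group that carries no
coupled tuple of any length. Neither behaviour occurs for toric manifolds
of smaller Picard number.

The examples are projective bundles over a product of two projective
spaces. The proofs reduce the existence problem to weighted barycenters of
a simplex, and locate these barycenters near the maxima of the weights.
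\end{abstract}

\maketitle

\section{Introduction}

Let $X$ be a Fano manifold. A \emph{coupled K\"ahler--Einstein $k$-tuple}
on $X$, in the sense of Hultgren and Witt Nystr\"om \cite{HWN}, consists of
K\"ahler forms $\omega_1,\dots,\omega_k$ such that
\begin{equation}\label{eq:cke}
\Ric\omega_1=\dots=\Ric\omega_k=\omega_1+\dots+\omega_k .
\end{equation}
We normalize Ricci forms to represent $c_1(X)$, so that the classes
$[\omega_p]$ form a decomposition of $c_1(X)$ into K\"ahler classes. For
$k=1$ this is the K\"ahler--Einstein equation. For $k\ge2$ the
decomposition can be varied, and this freedom can remove obstructions to
solving the equation.

Replacing $\omega_k$ by two copies of $\omega_k/2$ turns a solution of
length $k$ into one of length $k+1$. The lengths that occur are therefore
determined by a single number, which we call the \emph{coupling number}:
\[
\kappa(X)=\inf\{k : X\text{ carries a coupled K\"ahler--Einstein $k$-tuple}\}
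\in\{1,2,\dots,\infty\}.
\]
The infimum runs over all decompositions of $c_1(X)$ into real K\"ahler
classes.

Matsushima's obstruction survives coupling: if $\kappa(X)$ is finite, then
$\Aut(X)$ is reductive \cite{HWN}. Hultgren \cite{Hultgren} found a toric
Fano four-fold with $\kappa=2$, which showed that coupling gives canonical
metrics on new manifolds. Delcroix and Hultgren \cite{DH} then found a
toric Fano four-fold with reductive automorphism group that carries no
coupled pair. These examples leave open how many metrics may be needed. In
particular, they do not decide whether a bounded number of metrics suffices
whenever \eqref{eq:cke} can be solved at all.

This paper shows that there is no such bound, and determines the values of
$\kappa$ on toric Fano manifolds of each Picard number. Our main results
are as follows.

\begin{theorem}[Every finite value; Theorem~\ref{thm:finite}]
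For every $k\ge2$ there is a toric Fano manifold $X_k$, of Picard number
three and dimension $O(k^7)$, with $\kappa(X_k)=k$.
\end{theorem}

\begin{theorem}[The possible values; Theorem~\ref{thm:values}]
On toric Fano manifolds of Picard number $\rho$ with reductive automorphism
group, $\kappa$ takes only the value $1$ if $\rho\le2$. It takes every
value in $\{1,2,\dots,\infty\}$ if $\rho\ge3$.
\end{theorem}

The manifold $X_k$ is a $\PP^{2k-1}$-bundle over $\PP^N\times\PP^N$. Each
K\"ahler class on it defines a log-concave measure on a simplex in
$\RR^{2k}$. A decomposition of $c_1(X_k)$ supports a solution of
\eqref{eq:cke} exactly when the barycenters of the corresponding measures
add up to $(1,\dots,1)$. We take the $2k$ twists of the bundle along a
large parabolic arc. This forces each of these barycenters to be small in
all but two consecutive coordinates, so at least $k$ classes are needed. In
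the other direction, we place the maxima of $k$ weights on $k$ disjoint
edges of the simplex, and correct the resulting approximate solution by
Brouwer's fixed point theorem.

\subsection*{Related work}
The analytic input is Hultgren's barycenter criterion \cite{Hultgren},
which extends the theorem of Wang and Zhu \cite{WZ} to the coupled
equation. Delcroix and Hultgren \cite{DH} extend it further to
horosymmetric manifolds. Expressing existence questions on a toric
fibration through polynomially weighted integrals over the fibre polytope
is a standard device, going back to Koiso and Sakane \cite{KS}.
Lemma~\ref{lem:bundle} is the version needed here; an analogous computation
for fibrations over products of projective lines is in
\cite[Section~7]{Wuebben}. To compare barycenters with maxima we use an
inequality of Fradelizi \cite{Fradelizi}.

\section{Preliminaries}\label{sec:prelim}

\subsection{Toric Fano manifolds and the barycenter criterion}
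Let $X$ be a projective toric manifold of dimension $n$ and Picard number
$\rho$, with character lattice $M$ and invariant prime divisors
$D_1,\dots,D_r$, where $r=n+\rho$. There is an exact sequence \cite{CLS}
\[
0\longrightarrow M_\RR\longrightarrow\RR^r
\xrightarrow{\ \deg\ }H^2(X,\RR)\longrightarrow0,
\qquad \deg x=\sum_jx_j[D_j].
\]
For a K\"ahler class $\eta$ put
\[
P(\eta)=\{x\in\RR_{\ge0}^r:\deg x=\eta\},
\]
and let $\bary(\eta)\in\RR^r$ be the barycenter of this polytope. The
moment polytopes of $\eta$ in $M_\RR$ are the translates $P(\eta)-x$ with
$\deg x=\eta$. For K\"ahler classes we have
$P(\eta+\eta')=P(\eta)+P(\eta')$. We write $\one$ for an all-ones vector of
any length. If $X$ is Fano, then $\deg\one=c_1(X)$, and $P(c_1(X))-\one$ is
the reflexive polytope of $X$.

Hultgren's theorem says the following. Given a decomposition of $c_1(X)$
into K\"ahler classes, choose moment polytopes whose Minkowski sum is the
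reflexive polytope. Then \eqref{eq:cke} has a solution in these classes if
and only if the barycenters of the polytopes add up to zero. In our
coordinates it reads as follows.

\begin{proposition}[Hultgren \cite{Hultgren}]\label{prop:criterion}
Let $X$ be a toric Fano manifold, and let $\eta_1,\dots,\eta_k$ be K\"ahler
classes with sum $c_1(X)$. There is a coupled K\"ahler--Einstein tuple with
$\omega_p\in\eta_p$ for all $p$ if and only if
$\sum_p\bary(\eta_p)=\one$.
\end{proposition}

We also recall from \cite[Section~4]{Cox} that $\Aut(X)$ is reductive if
and only if every monomial of the Cox ring that has the same class as a
variable is itself a variable.

\subsection{Barycenters of log-concave measures}
A log-concave density is not much smaller at its barycenter than at its
maximum. We include the short proof in the case we use.

\begin{lemma}[Fradelizi \cite{Fradelizi}]\label{lem:fradelizi}
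Let $\varphi$ be a smooth concave function on an $m$-dimensional simplex
$\Delta$. Let $\bar\sigma$ be the barycenter of the probability measure on
$\Delta$ with density proportional to $e^\varphi$. Then
\[
\varphi(\sigma')-\varphi(\bar\sigma)\le m
\qquad\text{for every }\sigma'\in\Delta.
\]
\end{lemma}

\begin{proof}
Write $\mathbb E$ for expectation with respect to this measure. The vector
field $e^{\varphi(\sigma)}(\sigma-\sigma')$ has nonnegative outward flux
through $\partial\Delta$. Hence
$m+\mathbb E\langle\nabla\varphi,\sigma-\sigma'\rangle\ge0$. By concavity,
$\varphi(\sigma')\le\varphi(\sigma)+\langle\nabla\varphi(\sigma),\sigma'-\sigma\rangle$.
Taking expectations and using Jensen's inequality gives
$\varphi(\sigma')\le\mathbb E\varphi+m\le\varphi(\bar\sigma)+m$.
\end{proof}

\section{The parabolically twisted projective bundles}\label{sec:bundles}

\begin{definition}\label{def:bundle}
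Let $m,N\ge1$, and let $a=(a_0,\dots,a_m)$ and $b=(b_0,\dots,b_m)$ be
integer vectors with
\[
0=a_0<a_1<\dots<a_m,\qquad b_0>b_1>\dots>b_m=0 .
\]
Define $X(N;a,b)$ to be the projective bundle of one-dimensional quotients
of $\bigoplus_{i=0}^m\OO(a_i,b_i)$ over $\PP^N\times\PP^N$.
\end{definition}

This is a toric manifold of dimension $2N+m$ and Picard number three. For
$k\ge2$ we choose the parameters
\begin{equation}\label{eq:parameters}
m=2k-1,\qquad L=2m^3(m+1),\qquad \lambda=1000m^3,\qquad N=L\lambda-1,
\end{equation}
and
\[
\alpha_i=i(2m-i),\qquad \beta_i=m^2-i^2\qquad(0\le i\le m).
\]
All the $\alpha_i$ and $\beta_i$ lie in $[0,m^2]$. We set
$X_k=X(N;\lambda\alpha,\lambda\beta)$.

\begin{theorem}\label{thm:finite}
For every $k\ge2$, the manifold $X_k$ is Fano, has reductive automorphism
group, and satisfies $\kappa(X_k)=k$. Its dimension is
$4000m^6(m+1)+m-2$.
\end{theorem}

We first rewrite Proposition~\ref{prop:criterion} on the fibre simplex. The
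two inequalities for $\kappa(X_k)$ are then
Propositions~\ref{prop:lower} and~\ref{prop:upper}.

\subsection*{Reduction to the fibre}
Let $e_0,\dots,e_m$ be the standard basis of $\RR^{m+1}$. For $t,c,d>0$ put
\[
\Delta_t=\Bigl\{\sigma\in\RR_{\ge0}^{m+1}:\sum_i\sigma_i=t\Bigr\},
\qquad
\varphi_{c,d}(\sigma)=N\log(c+a\cdot\sigma)+N\log(d+b\cdot\sigma).
\]
The function $\varphi_{c,d}$ is smooth and concave on $\Delta_t$. Let
$\bar\sigma(t,c,d)$ be the barycenter of $\Delta_t$ with respect to the
weight $e^{\varphi_{c,d}}$. It depends continuously on $(t,c,d)$.

\begin{lemma}\label{lem:bundle}
Let $X=X(N;a,b)$.
\begin{enumerate}
\item The group $\Aut(X)$ is reductive.
\item $X$ is Fano if and only if $a\cdot\one\le N$ and $b\cdot\one\le N$.
\item If $X$ is Fano, it carries a coupled K\"ahler--Einstein $\ell$-tuple
if and only if there are $\ell$ triples $(t_p,c_p,d_p)\in\RR_{>0}^3$ such
that
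\begin{align}
\sum_p(t_p,c_p,d_p)&=(m+1,\;N+1-a\cdot\one,\;N+1-b\cdot\one),\label{eq:classes}\\
\sum_p\bar\sigma(t_p,c_p,d_p)&=\one.\label{eq:balance}
\end{align}
\end{enumerate}
\end{lemma}

\begin{proof}
In a suitable basis of the Picard group, the Cox ring has $m+1$ fibre
variables of classes $(1,-a_i,-b_i)$, together with $N+1$ variables of
class $(0,1,0)$ and $N+1$ variables of class $(0,0,1)$.

(1) A monomial of class $(0,1,0)$ or $(0,0,1)$ is a variable. A monomial of
class $(1,-a_i,-b_i)$ is the product of one fibre variable, say the $j$-th,
and a monomial of bidegree $(a_j-a_i,\,b_j-b_i)$ in the base variables.
Since $a$ is strictly increasing and $b$ is strictly decreasing, this forces
$j=i$. So this monomial is a variable too.

(2) The polytope of an ample class $(t,c,d)$ is
\[
\Bigl\{(\sigma,y,z)\in\Delta_t\times\RR_{\ge0}^{N+1}\times\RR_{\ge0}^{N+1}:
\sum_jy_j=c+a\cdot\sigma,\ \ \sum_jz_j=d+b\cdot\sigma\Bigr\}.
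\]
The degrees of $(t,c,d)$ on the invariant curves are $t$, $c+a_it$ and
$d+b_it$. As $a_0=b_m=0$, the K\"ahler cone is $\RR_{>0}^3$. The class
$c_1(X)$ is the sum of the classes of the variables, which is the right-hand
side of \eqref{eq:classes}. This proves (2).

(3) The fibre of the polytope over $\sigma\in\Delta_t$ is a product of two
$N$-simplices, with volume proportional to $e^{\varphi_{c,d}(\sigma)}$. By
Fubini's theorem the $\sigma$-component of the barycenter is
$\bar\sigma=\bar\sigma(t,c,d)$. By symmetry, the other components are
\[
\bar y_j=\frac{c+a\cdot\bar\sigma}{N+1},\qquad
\bar z_j=\frac{d+b\cdot\bar\sigma}{N+1}.
\]
Write $\bar\sigma^p=\bar\sigma(t_p,c_p,d_p)$. Equations \eqref{eq:classes}
and \eqref{eq:balance} imply
\begin{equation}\label{eq:budget}
\sum_p(c_p+a\cdot\bar\sigma^p)=\sum_p(d_p+b\cdot\bar\sigma^p)=N+1 .
\end{equation}
So for a decomposition of $c_1(X)$, the $y$- and $z$-components of the
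condition in Proposition~\ref{prop:criterion} follow from its
$\sigma$-component, which is \eqref{eq:balance}.
\end{proof}

For the rest of this section the parameters are those of
\eqref{eq:parameters}, with $a=\lambda\alpha$ and $b=\lambda\beta$. Since
$\alpha\cdot\one$ and $\beta\cdot\one$ are at most $m^2(m+1)<L$,
Lemma~\ref{lem:bundle}(2) shows that $X_k$ is Fano.

\subsection*{Short decompositions}
Both $\alpha_i$ and $\beta_i$ are strictly concave in $i$. Moving mass from
two distant coordinates towards each other therefore increases both factors
of the weight, whatever the K\"ahler class.

\begin{proposition}\label{prop:lower}
The manifold $X_k$ carries no coupled K\"ahler--Einstein tuple of length
less than $k$.
\end{proposition}

\begin{proof}
Suppose that $\ell\le k-1$ triples satisfy \eqref{eq:classes} and
\eqref{eq:balance}. Fix one of them, $(t,c,d)$, with barycenter
$\bar\sigma$. By \eqref{eq:balance} and \eqref{eq:budget},
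\[
\bar\sigma_i\le1\ \text{ for all }i,\qquad
c+a\cdot\bar\sigma\le L\lambda,\qquad d+b\cdot\bar\sigma\le L\lambda .
\]
Let $0\le i$ and $i+2\le j\le m$, and put
\[
\varepsilon=\min(\bar\sigma_i,\bar\sigma_j),\qquad
\xi=e_{i+1}+e_{j-1}-e_i-e_j .
\]
Then $\bar\sigma+\varepsilon\xi\in\Delta_t$, and
$a\cdot\xi=b\cdot\xi=2\lambda(j-i-1)\ge2\lambda$. We apply
Lemma~\ref{lem:fradelizi}, the bound $\log(1+x)\ge x/2$ for $0\le x\le1$,
and $2N\ge L\lambda$. This gives
\[
m\ \ge\ \varphi_{c,d}(\bar\sigma+\varepsilon\xi)-\varphi_{c,d}(\bar\sigma)
\ \ge\ 2N\log\Bigl(1+\frac{2\varepsilon}{L}\Bigr)
\ \ge\ \frac{2N\varepsilon}{L}\ \ge\ \lambda\varepsilon .
\]
Hence $\varepsilon\le m/\lambda<1/k$. It follows that the set
$\{i:\bar\sigma_i\ge1/k\}$ contains no two indices at distance at least two,
so it has at most two elements.

The $\ell$ sets obtained in this way cover at most $2k-2$ of the $2k$
indices. For an index outside their union, the corresponding coordinate of
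the left-hand side of \eqref{eq:balance} is less than $\ell/k<1$. This is a
contradiction.
\end{proof}

\subsection*{A decomposition of length $k$}

\begin{proposition}\label{prop:upper}
The manifold $X_k$ carries a coupled K\"ahler--Einstein $k$-tuple.
\end{proposition}

\begin{proof}
Consider the compact convex set
\[
B=\Bigl\{s\in\RR^{m+1}:\sum_is_i=m+1,\ \ \|s-\one\|_\infty\le\tfrac12\Bigr\}.
\]
To each $s\in B$ we attach $k$ triples, indexed by $p=0,\dots,k-1$, which
satisfy \eqref{eq:classes} and whose barycenters add up to a vector close
to $s$.

\emph{The classes.} Put
\[
v_p=\alpha_{2p+1}-\alpha_{2p}=2m-4p-1,\qquad
w_p=\beta_{2p}-\beta_{2p+1}=4p+1 .
\]
Then $v_p=w_{k-1-p}$. All these numbers lie in $[1,2m-1]$, and
$\sum_pv_p=\sum_pw_p=m(m+1)/2$. Define $\delta_0$ and $\delta_{k-1}$ by
\[
(2m-1)\delta_0+\delta_{k-1}=\alpha\cdot(s-\one),\qquad
\delta_0+(2m-1)\delta_{k-1}=\beta\cdot(s-\one),
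\]
and set $\delta_p=0$ for the other indices. The right-hand sides have
absolute value at most $m^2(m+1)/2$. Since $m\ge3$, we obtain
\[
|\delta_p|\le\frac{m^2(m+1)}{2(2m-2)}\le\frac{m^2}{2}.
\]
Put $Y_p=(4m^2+\delta_p)v_p$ and $Z_p=(4m^2+\delta_p)w_p$. Then
\begin{equation}\label{eq:YZ}
\tfrac72m^2\le Y_p,\,Z_p\le9m^3,
\end{equation}
and, because $4m^2\cdot m(m+1)/2=L$,
\begin{equation}\label{eq:YZsum}
\sum_pY_p=L+\alpha\cdot(s-\one),\qquad
\sum_pZ_p=L+\beta\cdot(s-\one).
\end{equation}
Finally let $s^p=s_{2p}e_{2p}+s_{2p+1}e_{2p+1}$, so that $\sum_ps^p=s$, and
define
\[
t_p=s_{2p}+s_{2p+1},\qquad
c_p=\lambda(Y_p-\alpha\cdot s^p),\qquad
d_p=\lambda(Z_p-\beta\cdot s^p).
\]
We have $1\le t_p\le3$, so $\alpha\cdot\sigma$ and $\beta\cdot\sigma$ lie in
$[0,3m^2]$ for all $\sigma\in\Delta_{t_p}$. By \eqref{eq:YZ}, the numbers
$c_p$ and $d_p$ are positive. By \eqref{eq:YZsum}, the triples satisfy
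\eqref{eq:classes}. They depend continuously on $s$.

\emph{The barycenters.} Fix $p$ and write
$\bar\sigma=\bar\sigma(t_p,c_p,d_p)$. Set
\[
x=\frac{\alpha\cdot(\bar\sigma-s^p)}{Y_p},\qquad
y=\frac{\beta\cdot(\bar\sigma-s^p)}{Z_p},\qquad
\theta=\frac mN\le\frac1{2000m^6}.
\]
By \eqref{eq:YZ} we have $|x|,|y|<1$. Moreover
\[
\varphi_{c_p,d_p}(\bar\sigma)-\varphi_{c_p,d_p}(s^p)
=N\log(1+x)+N\log(1+y),
\]
and the left-hand side is at least $-m$ by Lemma~\ref{lem:fradelizi}. Since
$\log(1+u)\le u-u^2/4$ for $|u|<1$, it follows that
\begin{equation}\label{eq:defect}
-(x+y)+\frac{x^2+y^2}{4}\le\theta .
\end{equation}

Let $g_i=\alpha_i/Y_p+\beta_i/Z_p$. This is a quadratic polynomial in $i$
with leading coefficient $-(1/Y_p+1/Z_p)$. It satisfies $g_{2p}=g_{2p+1}$,
because $v_p/Y_p=w_p/Z_p$. The vectors $\bar\sigma$ and $s^p$ have the same
coordinate sum, so
\[
-(x+y)=\sum_i(g_{2p}-g_i)\bar\sigma_i
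=\Bigl(\frac1{Y_p}+\frac1{Z_p}\Bigr)\sum_i(i-2p)(i-2p-1)\bar\sigma_i
\ \ge\ \frac{4\mu}{9m^3},
\]
where $\mu=\sum_{i\ne2p,\,2p+1}\bar\sigma_i$. Both terms on the left of
\eqref{eq:defect} are thus nonnegative, and we deduce
\begin{equation}\label{eq:two}
\mu\le\tfrac94m^3\theta,\qquad
|\alpha\cdot(\bar\sigma-s^p)|=Y_p|x|\le18m^3\sqrt\theta .
\end{equation}
Using the equality of coordinate sums once more, we have
\[
\alpha\cdot(\bar\sigma-s^p)
=v_p(\bar\sigma_{2p+1}-s_{2p+1})
+\sum_{i\ne2p,\,2p+1}(\alpha_i-\alpha_{2p})\bar\sigma_i
\]
and $(\bar\sigma_{2p}-s_{2p})+(\bar\sigma_{2p+1}-s_{2p+1})=-\mu$. As
$v_p\ge1$, these identities give
\begin{equation}\label{eq:own}
|\bar\sigma_i-s_i|\le18m^3\sqrt\theta+(m^2+1)\mu
\qquad(i=2p,\,2p+1).
\end{equation}

\emph{The fixed point.} Define $F(s)=\sum_p\bar\sigma(t_p,c_p,d_p)$. This
is a continuous function of $s\in B$, with coordinate sum $m+1$. In the
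$i$-th coordinate, the summand with $p=\lfloor i/2\rfloor$ is controlled by
\eqref{eq:own}. Each of the other $k-1$ summands is at most
$\frac94m^3\theta$, by \eqref{eq:two}. Since $k\le m^2$,
\[
\|F(s)-s\|_\infty
\le18m^3\sqrt\theta+(m^2+k)\cdot\tfrac94m^3\theta
\le\frac{18}{\sqrt{2000}}+\frac{9}{4000m}<\frac12 .
\]
Hence $s\mapsto\one+s-F(s)$ maps $B$ continuously into itself. By Brouwer's
theorem it has a fixed point, and at that point $F(s)=\one$. The
corresponding triples satisfy \eqref{eq:classes} and \eqref{eq:balance}, so
Lemma~\ref{lem:bundle}(3) applies.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:finite}]
We have seen that $X_k$ is Fano, and its automorphism group is reductive by
Lemma~\ref{lem:bundle}(1). Propositions~\ref{prop:lower}
and~\ref{prop:upper} give $\kappa(X_k)=k$. The dimension is $2N+m$.
\end{proof}

\section{The values of the coupling number}\label{sec:values}

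If one twist lies well below the segment joining two others, the weight
pushes mass away from the corresponding coordinate. The resulting estimate
can be summed over a decomposition of any length.

\begin{proposition}\label{prop:infinite}
The $42$-dimensional toric manifold
\[
X_\infty=\PP_{\PP^{20}\times\PP^{20}}
\bigl(\OO(0,15)\oplus\OO(5,5)\oplus\OO(15,0)\bigr)
\]
is Fano, has reductive automorphism group, and satisfies
$\kappa(X_\infty)=\infty$.
\end{proposition}

\begin{proof}
Here $m=2$, $N=20$, $a=(0,5,15)$ and $b=(15,5,0)$. The first two assertions
follow from Lemma~\ref{lem:bundle}. Suppose that some finite family of
triples, with barycenters $\bar\sigma^p$, satisfies \eqref{eq:classes} and
\eqref{eq:balance}.

Let $\xi=\frac12e_0-e_1+\frac12e_2$, so that $a\cdot\xi=b\cdot\xi=5/2$. The
point $\bar\sigma^p+\bar\sigma^p_1\xi$ lies in $\Delta_{t_p}$. Apply
Lemma~\ref{lem:fradelizi} to it, and discard the nonnegative contribution of
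the second logarithm in $\varphi_{c_p,d_p}$. We obtain
\[
20\log\Bigl(1+\frac{5\bar\sigma^p_1}{2(c_p+a\cdot\bar\sigma^p)}\Bigr)\le2,
\qquad\text{that is,}\qquad
\bar\sigma^p_1\le\tfrac25\,(e^{1/10}-1)\,(c_p+a\cdot\bar\sigma^p).
\]
Now sum over $p$, using \eqref{eq:balance}, \eqref{eq:budget} and
$e^{1/10}-1<1/9$. This gives $1\le\frac25\cdot\frac{21}{9}=\frac{14}{15}$,
which is false.
\end{proof}

\begin{theorem}\label{thm:values}
On toric Fano manifolds of Picard number $\rho$ with reductive automorphism
group, the set of values of $\kappa$ is $\{1\}$ for $\rho\le2$, and
$\{1,2,\dots,\infty\}$ for $\rho\ge3$.
\end{theorem}

\begin{proof}
For $\rho=1$ the manifold is a projective space. For $\rho=2$ it is the
projectivization of a sum $\bigoplus_i\OO(a_i)$ over a projective space, by
Kleinschmidt \cite{Kleinschmidt}. If $a_i<a_j$ for some $i$ and $j$, then
the $i$-th fibre variable has the same class as the product of the $j$-th
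with a base monomial of degree $a_j-a_i$. In that case the automorphism
group is not reductive. Otherwise the manifold is a product of two
projective spaces, and it is K\"ahler--Einstein.

For $\rho=3$ the values are realized by $(\PP^1)^3$, by the manifolds $X_k$
for $k\ge2$, and by $X_\infty$.

For larger $\rho$ we take products with copies of $\PP^1$, which preserves
reductivity. It remains to check that $\kappa(X\times\PP^1)=\kappa(X)$. A
decomposition of $c_1(X\times\PP^1)$ is a pair of decompositions of the same
length, one on each factor, and the associated polytopes are products. The
condition of Proposition~\ref{prop:criterion} therefore splits into one
condition on each factor. On $\PP^1$ it holds for every decomposition.
\end{proof}

\section{Further observations and open questions}

\subsection{Growth of the dimension}
The dimension of any examples as in Theorem~\ref{thm:finite} has to grow
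with $k$.

\begin{proposition}\label{prop:caratheodory}
Let $X$ be a toric Fano $n$-fold of Picard number $\rho$. If $\kappa(X)$ is
finite, then $\kappa(X)\le n+\rho$.
\end{proposition}

\begin{proof}
By Proposition~\ref{prop:criterion}, the vector $\one\in\RR^{n+\rho}$ is a
sum of vectors $\bary(\eta_p)$. By Carath\'eodory's theorem for cones, it is
a combination $\sum_pq_p\bary(\eta_p)$ of at most $n+\rho$ of them, with all
$q_p>0$. We have $q_p\bary(\eta_p)=\bary(q_p\eta_p)$, and applying $\deg$
shows that $\sum_pq_p\eta_p=c_1(X)$. Proposition~\ref{prop:criterion} now
applies to the classes $q_p\eta_p$.
\end{proof}

Thus the least dimension of a toric Fano manifold with $\rho=3$ and
$\kappa=k$ lies between $k-3$ and $O(k^7)$.

\subsection{Open questions}
\begin{enumerate}
\item Are there Fano manifolds with $\kappa=k$ and dimension $O(k)$?
\item The classes in Proposition~\ref{prop:upper} come from a fixed point
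theorem and need not be rational. Can the coupling number of a toric Fano
manifold increase if only rational decompositions are allowed?
\item Which values does $\kappa$ take on Fano manifolds with finite
automorphism group?
\end{enumerate}

\end{document}
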